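\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}{\Large Boosted Top Tagging Without Subjet Axes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
We construct axis-free substructure variables $s_N$ from the eigenvalues of a matrix of pairwise angles. We prove that they agree with globally minimised $N$-subjettiness on every jet, up to a factor independent of $N$ and of the multiplicity. For top tagging we obtain the optimal bounds $\tau_2/3\le s_2\le\tau_2$ and $\tau_3/(2+\sqrt2)\le s_3\le\tau_3$. No ratio of a four-point to a three-point energy correlator can match the second bound, and the established taggers $C_3$, $D_3$ and $N_3$ differ from $\tau_3/\tau_2$ by unbounded factors. We also give a Lorentz invariant version.
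\end{quotation}

\section{Introduction}

Many extensions of the Standard Model contain heavy states that decay to top quarks. At the LHC such top quarks are often energetic enough for a complete hadronic decay to fall inside one large-$R$ jet. A basic way to recognise this jet is to count its centres of radiation.

The overview~\cite{Overview} describes two tools for this purpose: $N$-subjettiness, which requires subjet axes, and energy correlation functions, which do not. Both remain standard~\cite{Book,CMS}. Their correspondence rests on power counting in soft and collinear limits~\cite{ECF,ECF2}. To our knowledge, no axis-free variable has been shown to reproduce the top tagger $\tau_3/\tau_2$ within a fixed factor on all jets.

In the following we provide such a variable. We consider three classes of observables: energy correlators, whose limitations we establish; spectral variables, for which we find the optimal constants for up to three prongs; and Lorentz invariant variables built from pairwise masses. All results are analytic and hold jet by jet. We report no simulations and make no claim about background rejection relative to trained networks.

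\section{Energy Correlation Variables}

A jet consists of $M$ constituents with energy fractions $z_i>0$, $\sum_iz_i=1$, and positions $x_i\in\mathbb R^d$. We write $\theta_{ij}=|x_i-x_j|$ and merge coincident constituents. Unless stated otherwise $d=2$, which describes the rapidity--azimuth plane for jets spanning less than $\pi$ in azimuth.

$N$-subjettiness~\cite{Nsub} is
\begin{equation}
\tau_N=\min_{|A|\le N}\tau(A),\qquad
\tau(A)=\sum_iz_i\min_{a\in A}|x_i-a|^\beta .
\end{equation}
Here $A$ is a set of axes and $\beta>0$. The usual choice for top tagging is $\tau_{32}=\tau_3/\tau_2$ with $\beta=1$. The \emph{distortion} of an observable $O$ relative to $\tau$ is the smallest $C/c$ such that $c\tau\le O\le C\tau$, with $c>0$, on all jets with $\tau>0$.

The generalised energy correlation function ${}_ve_n^{(\alpha)}$~\cite{ECF,ECF2} is a sum over all sets of $n$ constituents. Each term is the product of their energy fractions and of their $v$ smallest pairwise angles, with each angle raised to the power $\alpha$. We abbreviate $e_2=\sum_{i<j}z_iz_j\theta_{ij}^\beta$. The taggers $C_3$~\cite{ECF}, $D_3$~\cite{D3}, $M_3$ and $N_3$~\cite{ECF2} all have the form
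\begin{equation}
O=H\prod_k\left({}_{v_k}e_4^{(\alpha_k)}\right)^{q_k}.
\label{class}
\end{equation}
Here the product is finite and $H$ is a positive continuous function of finitely many two- and three-point functions. The closest to $\tau_{32}$ is $N_3$, which was designed to scale like it on groomed jets with resolved prongs. Such agreement cannot hold on all jets.

\begin{proposition}
For every $\beta>0$, every observable of the form (\ref{class}) has infinite distortion relative to $\tau_{32}$, already on five-particle jets.
\end{proposition}

\begin{proof}
In units of any fixed angle, place particles $1,\dots,5$ on a line at $0,\epsilon^3,\epsilon,-\epsilon^A,1$, with $A>3$. Take $z_4=\delta$, $z_5=t\delta$ and $z_1=z_2=z_3$. As $\delta\to0$, both $H$ and $\tau_2$ have positive limits independent of $t$. The three optimal axes approach the hard particles, so
\[
\tau_3/\delta\to\epsilon^{\beta A}+t(1-\epsilon)^\beta,\qquad
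27\,{}_ve_4^{(\alpha)}/\delta\to w_v^\alpha+t\,\tilde w_v^\alpha .
\]
Here $w_v$ and $\tilde w_v$ are the products of the $v$ smallest angles in $\{1,2,3,4\}$ and $\{1,2,3,5\}$. These angles scale with the powers $(A,3,3,1,1,1)$ and $(3,1,1,0,0,0)$ of $\epsilon$. Hence $w_v/\tilde w_v\sim\epsilon^{A+h_v}$, where $h=(-3,-1,1,2,3,4)$.

No $h_v$ vanishes. We can therefore choose $A$ and $\eta>0$ such that $|\alpha_k(A+h_{v_k})-\beta A|>\eta$ for all $k$. Set $t_j=\epsilon^{\beta A+j\eta}$ and
\[
\Delta X=\lim_{\delta\to0}X(t_{-1})X(t_1)/X(t_0)^2 .
\]
As $\epsilon\to0$, each four-point function is dominated by the same term at all three values of $t$, so $\Delta O\to1$. In contrast $\Delta\tau_{32}\sim\epsilon^{-\eta}/4$. A finite distortion $L$ would imply $\Delta\tau_{32}\le L^2\Delta O$.
\end{proof}

One may instead allow arbitrary angular weights,
\[
G_n=\sum_{i_1,\dots,i_n}z_{i_1}\cdots z_{i_n}f_n(x_{i_1},\dots,x_{i_n}),
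\]
and use $G_{N+1}/G_N$ in place of $\tau_N$, as in~\cite{ECF}. This includes all linear combinations of $n$-point energy flow polynomials~\cite{EFP}.

\begin{proposition}\label{barrier}
For $\beta\le1$, every ratio $G_{N+1}/G_N$ has distortion at least $N+1$ relative to $\tau_N$.
\end{proposition}

\begin{proof}
Place $N+1$ particles on a line with unit spacing. Two of them share an axis, and $\theta^\beta$ obeys the triangle inequality, so $\tau_N=\min_iz_i$. Suppose $c\tau_N\le G_{N+1}/G_N\le C\tau_N$. By homogeneity this holds for all positive $z_i$.

The polynomial $G_{N+1}$ then vanishes whenever one $z_i$ does, so after a common rescaling $G_{N+1}=\prod_iz_i$. It follows that $G_N$ vanishes whenever two $z_i$ do, so $G_N=\sum_iw_i\prod_{j\ne i}z_j$. The ratio equals $(\sum_iw_i/z_i)^{-1}$. The limit $z_i\to0$ gives $w_i\ge1/C$, and equal energies give $\sum_iw_i\le1/c$.
\end{proof}

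\section{Spectral Jet Substructure Variables}

Let $0<\beta<2$. In a first step we form the matrices
\begin{equation}
D_{ij}=\sqrt{z_iz_j}\,\theta_{ij}^\beta,\qquad
K=-\tfrac12(1-uu^T)D(1-uu^T),\qquad u_i=\sqrt{z_i}.
\end{equation}
The matrix $K$ has trace $e_2$ and, as shown below, is positive semidefinite. Let $\kappa_1\ge\dots\ge\kappa_{M-1}$ be its eigenvalues on $u^\perp$. In a second step we remove the $N-1$ largest:
\begin{equation}
s_N=\sum_{j\ge N}\kappa_j=e_2-\kappa_1-\dots-\kappa_{N-1}.
\end{equation}
One diagonalisation, at cost $O(M^3)$, gives all $s_N$. Direct evaluation of a four-point correlator costs $O(M^4)$.

Each $s_N$ is infrared and collinear safe. Eigenvalues are continuous, and a particle of zero energy adds a zero row and column. A collinear splitting replaces $(D,u)$ by $(WDW^T,Wu)$ with $W^TW=1$, which preserves the non-zero eigenvalues.\footnote{The spectral prong shapes of~\cite{Specter} are different objects. They compare the distribution of pairwise angles with that of an optimised $N$-prong template.}

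The comparison with $\tau_N$ reduces to an inequality for only $N+1$ points. Let $c_N$ be the largest constant such that
\begin{equation}
E(\nu)\equiv-\sum_{i<j}\nu_i\nu_j\theta_{ij}^\beta\ \ge\ c_N\sum_i\nu_i^2\rho_i^\beta
\label{charges}
\end{equation}
for all sets of $N+1$ distinct points and all real charges with $\sum_i\nu_i=0$. Here $\rho_i$ is the distance from point $i$ to its nearest neighbour in the set.

\begin{theorem}\label{main}
For every jet and every $N$,
\begin{equation}
c_N\tau_N\le s_N\le\tau_N .
\end{equation}
The upper constant is optimal, and for $\beta\le1$ so is the lower one. In the plane,
\begin{equation}
c_N\ge\frac{\sin(\pi\beta/2)}{\pi\beta(1+\beta)}\qquad\text{for all }N.
\end{equation}
For $\beta=1$ this is $1/(2\pi)$. For $\beta=1$ and $d=3$ one has $c_N\ge4/(3\pi^2)$.
\end{theorem}

The construction is kernel principal component analysis~\cite{KPCA}, and the upper bound is the standard spectral relaxation of clustering~\cite{Zha}. Our contribution is the converse. Its proof uses the determinant expansion known from volume sampling~\cite{Volume,DPP}, where the general bound loses a factor that grows with the rank. Inequality (\ref{charges}) is of the type introduced by Onsager~\cite{Onsager}, and a version for distance matrices with one global separation is due to Ball~\cite{Ball}. We prove it by a decomposition into balls, an idea of Fefferman and de la Llave~\cite{FdlL}. Asymptotic exponents of related eigenvalue and quantisation problems are studied in~\cite{KN}.

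\begin{proof}
Both $s_N$ and $\tau_N$ vanish if $M\le N$, so let $M>N$. By Schoenberg's theorem~\cite{Schoenberg} there is a map $\Phi$ into a Hilbert space with $|\Phi(x)-\Phi(y)|^2=|x-y|^\beta$. For neutral charges, $E(\nu)=|\sum_i\nu_i\Phi(x_i)|^2$.

Let $Y$ have rows $\sqrt{z_i}\,\Phi(x_i)$. Then $K=(1-uu^T)YY^T(1-uu^T)$, and the variational principle for eigenvalues gives
\begin{equation}
s_N=\min_P\|(1-P)Y\|^2 .
\label{var}
\end{equation}
Here the norm is the Frobenius norm, and $P$ runs over orthogonal projections of rank at most $N$ with $Pu=u$.

\emph{Upper bound.} Group the constituents into cells $C$ by their nearest axis $a_C$. Let $P_0$ project onto the span of the restrictions of $u$ to the cells. Then
\[
\|(1-P_0)Y\|^2=\sum_C\min_\phi\sum_{i\in C}z_i|\Phi(x_i)-\phi|^2 .
\]
Choosing $\phi=\Phi(a_C)$ gives $s_N\le\tau(A)$.

\emph{Lower bound.} Let the $N$ orthonormal columns of $V$ be $u$ and the $N-1$ leading eigenvectors of $K$, so that $P=VV^T$ attains (\ref{var}). A subscript denotes a selection of rows. For any vector $y$, the Cauchy--Binet formula gives
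\[
|(1-P)y|^2=\det\left([V\,y]^T[V\,y]\right)=\sum_{|U|=N+1}\left(\det[V\,y]_U\right)^2 .
\]
Expand each determinant along its last column, and define $\nu_i^U=\pm\sqrt{z_i}\det V_{U\setminus i}$ with the signs of this expansion. These charges are neutral, because $\sum_i\nu_i^U=\det[V\,u]_U=0$. Summing over the columns of $Y$ and applying (\ref{charges}) to each $U$ yields
\begin{equation}
s_N=\sum_{|U|=N+1}E(\nu^U)\ \ge\ c_N\sum_{|S|=N}(\det V_S)^2\,\tau(S).
\label{average}
\end{equation}
Here $\tau(S)$ uses the constituents in $S$ as axes. Since $\sum_S(\det V_S)^2=\det V^TV=1$, we obtain $s_N\ge c_N\tau_N$.

\emph{Uniformity in $N$.} Let $\varphi(v)=(1-|v|^2)_+^{\beta/2}$, and let $\Omega_d$ be the area of the unit sphere in $\mathbb R^d$. Getoor's formula~\cite{Getoor} states that
\[
\mathrm{p.v.}\!\int\frac{\varphi(v)-\varphi(v')}{|v-v'|^{d+\beta}}\,d^dv'
=\frac{\pi\Omega_d}{2\sin(\pi\beta/2)}\qquad(|v|<1).
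\]
Put $\varphi_{a,r}(x)=\varphi((x-a)/r)$. Translation, rotation and scaling give
\[
\int_0^\infty\! dr\,r^{\beta-d-1}\!\int\! d^da\,[\varphi_{a,r}(x)-\varphi_{a,r}(y)]^2=I\,|x-y|^\beta,
\]
where
\[
I=\frac1{\Omega_d}\iint\frac{[\varphi(v)-\varphi(v')]^2}{|v-v'|^{d+\beta}}\,d^dv\,d^dv'
=\frac{\pi}{\sin(\pi\beta/2)}\int\varphi\,d^dv .
\]
For neutral charges it follows that
\[
I\,E(\nu)=\int_0^\infty\! dr\,r^{\beta-d-1}\!\int\! d^da\,\Big[\sum_i\nu_i\varphi_{a,r}(x_i)\Big]^2 .
\]
For each $i$ keep only the balls with $a=x_i-rv$, $|v|<1$ and $r(1+|v|)<\rho_i$. They contain $x_i$ and no other point, so these families are disjoint. Integrating over $r$ gives
\[
c_N\ge\frac{\sin(\pi\beta/2)}{\pi\beta}\,
\frac{\int_{|v|<1}(1-|v|)^\beta\,d^dv}{\int_{|v|<1}(1-|v|^2)^{\beta/2}\,d^dv}.
\]
The last fraction is $1/(1+\beta)$ for $d=2$, and $4/(3\pi)$ for $d=3$, $\beta=1$.

\emph{Optimality of the lower constant.} Given $N+1$ points, choose $z_i=\lambda\rho_i^{-\beta}$, with $\lambda$ fixed by normalisation. For $\beta\le1$, two particles sharing an axis contribute at least $\min(z_i,z_j)\theta_{ij}^\beta\ge\lambda$, so $\tau_N=\lambda$. On this jet
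\[
s_N=\kappa_N=\min_\nu\frac{E(\nu)}{\sum_i\nu_i^2/z_i}
=\tau_N\min_\nu\frac{E(\nu)}{\sum_i\nu_i^2\rho_i^\beta}.
\]
The infimum of $s_N/\tau_N$ over such jets is therefore $c_N$.

\emph{Optimality of the upper constant.} Consider $N$ narrow prongs, $x_i=a_C+\epsilon y_i$ for $i\in C$, with fixed energies and distinct $a_C$. As $\epsilon\to0$, $K$ tends to a matrix of rank exactly $N-1$. The optimal $P$ thus tends to the projection $P_0$ of the prongs.

Let $\Delta$ have rows $\sqrt{z_i}\,[\Phi(x_i)-\Phi(a_C)]$, so $\|\Delta\|=O(\epsilon^{\beta/2})$. Let $\Pi$ project onto the span of the vectors $\Phi(a_C)-\Phi(a_{C'})$. Writing scalar products in terms of distances gives $\|\Delta\Pi\|=O(\epsilon+\epsilon^\beta)=o(\epsilon^{\beta/2})$. Since $(1-P)Y(1-\Pi)=(1-P)\Delta(1-\Pi)$,
\[
\sqrt{s_N}\ge\|(1-P_0)\Delta\|-o(\epsilon^{\beta/2})=\|(1-P_0)Y\|-o(\epsilon^{\beta/2}).
\]
Together with (\ref{var}), and with $z_C=\sum_{i\in C}z_i$, this shows
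\begin{equation}
s_N=\sum_C\frac1{z_C}\sum_{i<j\in C}z_iz_j\theta_{ij}^\beta+o(\epsilon^\beta).
\end{equation}
If one particle carries a fraction $1-\delta$ of each prong, the sum is at least $(1-\delta)\tau_N$. Hence $s_N/\tau_N\to1$ for collinear and soft radiation around $N$ hard prongs.
\end{proof}

\section{Optimal Top Tagging Bounds}

For the values of $N$ and $\beta$ used in top tagging, the constants can be found exactly.

\begin{theorem}\label{sharp}
For $\beta=1$, in any dimension,
\begin{equation}
c_1=\frac12,\qquad c_2=\frac13,\qquad c_3=\frac1{2+\sqrt2}.
\end{equation}
\end{theorem}

The distortion of $s_3$ is thus exactly $2+\sqrt2\approx3.41$, below the limit of $4$ in Proposition~\ref{barrier}. The axis-free tagger $s_{32}=s_3/s_2$ satisfies
\begin{equation}
\frac{\tau_{32}}{2+\sqrt2}\le s_{32}\le3\,\tau_{32}
\label{ratio}
\end{equation}
on every jet with $\tau_2>0$, with or without grooming. Let $\varepsilon_s(t)$ and $\varepsilon_\tau(t)$ be the efficiencies of the cuts $s_{32}<t$ and $\tau_{32}<t$. For any signal or background sample, (\ref{ratio}) gives $\varepsilon_\tau(t/3)\le\varepsilon_s(t)\le\varepsilon_\tau((2+\sqrt2)t)$.

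\begin{proof}
Put $\gamma=\sqrt2-1$ and $c=\gamma/\sqrt2=1/(2+\sqrt2)$. We use $\gamma^2=1-2\gamma$ and $1-\gamma=\sqrt2\gamma$ repeatedly. Equally spaced points on a line with charges $(1,-1)$, $(1,-2,1)$ and $(\gamma,-1,1,-\gamma)$ attain the stated values. It remains to prove (\ref{charges}).

\emph{Step 1: one charge opposite to all others.} Place charge $-1$ at the origin and charges $p_i\ge0$ at $r_in_i$, with $|n_i|=1$. Let $r=\min_ir_i$ and $Q=\sum_{i<j}p_ip_j\le(N-1)/(2N)$. We have
\[
\theta_{ij}\le(r_i-r)+(r_j-r)+r|n_i-n_j|,\qquad
\sum_{i<j}p_ip_j|n_i-n_j|^2\le1 .
\]
With the Cauchy--Schwarz inequality this gives
\begin{align*}
E(\nu)&\ge\sum_ip_i^2(r_i-r)+r(1-\sqrt Q),\\
\sum_i\nu_i^2\rho_i&\le\sum_ip_i^2(r_i-r)+2r(1-Q).
\end{align*}
The ratio is at least $1/(2+2\sqrt Q)$. This settles $N=1,2$, and exceeds $c$ for $N=3$.

\emph{Step 2: two charges of each sign.} Write $\nu=(p,-\bar q,\bar p,-q)$ with $p,q\in[0,1]$, $\bar p=1-p$ and $\bar q=1-q$. Denote the sides $\theta_{12},\theta_{23},\theta_{34},\theta_{41}$ by $a,b,e,f$ and the diagonals $\theta_{13},\theta_{24}$ by $d_1,d_2$. It suffices to show $F\ge0$, where
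\begin{align*}
F={}&p\bar qa+\bar p\bar qb+\bar pqe+pqf-p\bar pd_1-q\bar qd_2\\
&-c\left[p^2\min(a,f)+\bar q^2\min(a,b)+\bar p^2\min(b,e)+q^2\min(e,f)\right].
\end{align*}
We first eliminate the diagonals. Let $k=(ab+ef)/(af+be)$. Expanding
\[
\left|\frac{be\,x_1+af\,x_3}{af+be}-\frac{ef\,x_2+ab\,x_4}{ab+ef}\right|^2\ge0
\]
gives $kd_1^2+d_2^2/k\le2(ae+bf)$, and hence $kd_1+d_2\le R\equiv2\sqrt{k(ae+bf)}$.

By relabelling the points we may assume $p\bar p\ge kq\bar q$ and $a+b\le e+f$. Since $d_1\le a+b$, replacing $d_1$ by $a+b$ and $d_2$ by $R-k(a+b)$ cannot increase $F$. We make this replacement and rescale so that
\[
a=1-\alpha,\quad b=1+\alpha,\quad e=1+\mu-\eta,\quad f=1+\mu+\eta .
\]
Here $\mu\ge0$ and $|\alpha|,|\eta|\le1$. Exchanging points 1 and 3 if necessary, we have $\sigma\equiv\alpha+\eta\ge0$. With $w=\alpha\eta$, $h=1+\mu+w$ and $h'=2k$,
\[
d_2=2\sqrt{hh'}-h',\qquad h'-h=\frac{(1+w)^2-\sigma^2}{1+\mu-w}.
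\]

Define $t=\min(|\alpha|,|\eta|)$ if $w<0$, and $t=0$ otherwise. Let $m=\max(\mu,\sigma)$ and $L=m+t$, so that $L\ge|\alpha|,|\eta|$. We claim
\begin{equation}
d_2\le h-g,\qquad g\equiv\gamma(\gamma-L)_+ .
\label{gain}
\end{equation}
As $h-d_2=(\sqrt{h'}-\sqrt h)^2$, only $L<\gamma$ needs attention. The inequality $2\sqrt{hh'}\le\sqrt2h+h'/\sqrt2$ gives $h-d_2\ge c(h'-h-\gamma h)$. Moreover
\[
h'-h\ge(1+w-m)\frac{1+m+w}{1+m-w}\ge
\begin{cases}1-m+w,&w\ge0,\\1-m+3w,&w<0.\end{cases}
\]
In the second case $|w|\le\gamma t$, and $3\gamma<\sqrt2$. Using $h\le1+m+w$, both cases give $h'-h-\gamma h\ge1-\gamma-\sqrt2L$. This proves (\ref{gain}). From now on we set $d_1=2$ and $d_2=h-g$.

\emph{Step 3: the region $\mu\ge\sigma$.} Here $a\le f$ and $b\le e$. Define
\[
B=1-\alpha^2,\quad X=|\alpha|(1-|\alpha|),\quad
Z=\mu/\gamma+|\eta|(1-|\eta|)-\sqrt2\sigma\eta .
\]
Completing the square in $p$ gives $2\sqrt2F=(2p-b+\sqrt2\sigma q)^2+J$, where
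\[
J=(\gamma^2B+2\gamma X)\bar q^2+(\gamma^2B+2\gamma Z)q^2-(2\gamma B-2\sqrt2g)q\bar q .
\]
We have $Z\ge\mu+|\eta|(1-|\eta|)\ge X$, because $\big||\alpha|-|\eta|\big|\le\mu$. With $\Lambda=Z+X/\gamma$,
\begin{align*}
J={}&[\gamma^2(B-\Lambda)+\sqrt2X](\bar q-q)^2+(Z-X)(\gamma\bar q-q)^2\\
&+2\sqrt2\,[g-\gamma^2(B-\Lambda)]\,q\bar q .
\end{align*}
If $\Lambda>B$, multiply $X$ and $Z$ by $B/\Lambda$. This does not increase $J$ and makes every term non-negative.

If $\Lambda\le B$, we need $g\ge\gamma^2(B-\Lambda)$. Since $g\ge(1-|\eta|)\gamma(\gamma-L)$, this follows from
\[
|\eta|L+|\alpha|-t\ \ge\ \gamma\eta^2+(1-\gamma)(\alpha^2+\sigma\eta).
\]
The left side is at least $\eta^2$, so it suffices to show that it is at least $\alpha^2+\sigma\eta$. For $t=0$ and for $t=|\alpha|\le|\eta|$ this follows directly from $L\ge\sigma+t$. Otherwise $\eta=-t<0$, and the left side is at least $t\alpha+\sigma\ge\alpha^2$.

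\emph{Step 4: the region $\mu\le\sigma$.} At fixed $\alpha,\eta$, the quantity $g$ is constant and $F$ is linear in $\mu$ on $[0,\sigma]$. By Step 3 it suffices to treat $\mu=0$. There $F$ is symmetric under $(\alpha,p,q)\leftrightarrow(\eta,\bar p,\bar q)$, so we may assume $\alpha\ge0$. Then $L=\alpha+\max(\eta,0)$.

At fixed $\eta$, $F$ is piecewise linear in $\alpha\in[\max(0,-\eta),1]$, with a break only at $L=\gamma$. We examine the endpoints and the break.
\begin{itemize}
\item The endpoint $\sigma=0$ is covered by Step 3.
\item The endpoint $\alpha=0$ is mapped by the symmetry to the line $\eta=0$, on which only the other three cases occur.
\item At $\alpha=1$ we have $F=f(p-\bar q)^2+e\bar p^2-c[e\bar p^2+q^2\min(e,f)]$. This is non-negative, because $q^2\le2(p-\bar q)^2+2\bar p^2$ and $c<1/3$.
\item On the part of $L=\gamma$ with $\eta\le0$, $F$ is linear in $\eta$. Its endpoints have $\sigma=0$ and $\eta=0$.
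\end{itemize}
Only the segment $\alpha=\gamma/2+\delta$, $\eta=\gamma/2-\delta$ with $|\delta|\le\gamma/2$ remains. On it $d_2=1+\gamma^2/4-\delta^2\ge1$. With $\zeta=2p-1$ and $\xi=1-2q$,
\begin{align*}
4\sqrt2F={}&2(\delta-\zeta+c\xi)^2+\gamma^2\zeta^2
+\left[(\sqrt2d_2-2\gamma)\xi^2+2\sqrt2\gamma^2\delta\xi\right]\\
&+11-\tfrac{31}4\sqrt2-(2-\sqrt2)\delta^2 .
\end{align*}
The square bracket is at least $-2\gamma^4\delta^2/(2-\sqrt2)\ge-0.11\,\delta^2$. Since $\delta^2<0.043$, we obtain $4\sqrt2F\ge0.039-0.70\,\delta^2>0$.
\end{proof}

\section{Lorentz Invariant Approaches}

Several taggers remove the dependence on the boost of the jet. Rest-frame $N$-subjettiness~\cite{Kim} and the Boosted Event Shape Tagger~\cite{BEST} transform the constituents to another frame. LoLa~\cite{LoLa} and PELICAN~\cite{Pelican} instead learn from Minkowski products. The spectral construction counts prongs directly from these products, without a boost or any training.

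For massless constituents and jet mass $m_J>0$, consider the matrix of pairwise masses
\begin{equation}
D_{ij}=\frac{\sqrt{2p_i\cdot p_j}}{m_J}.
\end{equation}
In the jet rest frame it is the matrix $D$ of Section 3, with $\beta=1$, $z_i=E_i/m_J$ and unit vectors $x_i\in\mathbb R^3$. It is traceless and negative semidefinite on $u^\perp$. It therefore has one positive eigenvalue $\lambda_0$, and we write the others as $-\lambda_1\le-\lambda_2\le\dots\le0$. The variables
\begin{equation}
S_N=\tfrac12\sum_{j\ge N}\lambda_j=\tfrac12(\lambda_0-\lambda_1-\dots-\lambda_{N-1})
\end{equation}
are Lorentz invariant. They are infrared and collinear safe by the same argument as for $s_N$.

\begin{theorem}
Let $\tau_N^*$ be $N$-subjettiness in the jet rest frame, with $\beta=1$ and chordal distances on the unit sphere. For every such jet,
\begin{equation}
c_N\tau_N^*\le S_N\le\tfrac43\tau_N^* .
\end{equation}
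Here $c_1,c_2,c_3$ are given by Theorem~\ref{sharp}, and $c_N\ge4/(3\pi^2)$ for all $N$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} also applies with axes restricted to the sphere, because the axes in (\ref{average}) are constituents. It therefore suffices to show $2\kappa_j\le\lambda_j\le\frac83\kappa_j$. The first inequality is eigenvalue interlacing.

For the second, note that $\theta_{ij}\ge\theta_{ij}^2/2$ and $\sum_iz_ix_i=0$ give $\lambda_0\ge u^TDu\ge1$. The mean chord from any point of the sphere is $4/3$. If $\bar\Phi$ is the spherical average of $\Phi$, then
\[
2\langle\Phi(x_i)-\bar\Phi,\Phi(x_j)-\bar\Phi\rangle=\tfrac43-\theta_{ij}.
\]
Hence $G=\frac43uu^T-D$ is positive semidefinite.

Let $w$ be the unit eigenvector of $\lambda_0$, and $a=u\cdot w\ne0$. For $y$ in the span of the eigenvectors of $-\lambda_1,\dots,-\lambda_j$, put $t=u\cdot y/a$ and $y'=y-tw\in u^\perp$. Let $T=-y'^TDy'=y'^TGy'$. We have $w^TGy'=\lambda_0t$ and $w^TGw=\frac43a^2-\lambda_0$, so the Cauchy--Schwarz inequality gives $\lambda_0^2t^2\le(\frac43a^2-\lambda_0)T$. Thus
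\[
\lambda_j|y|^2\le-y^TDy=T+\lambda_0t^2\le\frac{4a^2}{3\lambda_0}\,T .
\]
Since $y\perp w$, we also have $|y'|^2=|y|^2+t^2\le|y|^2/a^2$. Therefore $T\ge\frac34\lambda_j|y'|^2$ on a $j$-dimensional subspace of $u^\perp$, which proves $2\kappa_j\ge\frac34\lambda_j$.
\end{proof}

\section{Conclusions}

The eigenvalues of one matrix count the prongs of any jet and reproduce every $\tau_N$ within a common factor, at most $2\pi$ for $\beta=1$. For top tagging the optimal factors are $3$ and $2+\sqrt2$. The resulting ratio $s_{32}$ tracks $\tau_{32}$ on all jets, which none of $C_3$, $D_3$, $M_3$ and $N_3$ does. The optimal constants for $N\ge4$ remain open, and the performance of $s_3/s_2$ and $S_3/S_2$ in simulation and data is still to be measured.

\end{document}
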